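\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}
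\newcommand{\tld}[1]{\widetilde{#1}}
\newcommand{\ovl}[1]{\overline{#1}}

\title[Pivots and mod-$p$ local-global compatibility]{Pivots of Fontaine--Laffaille matrices and mod-$p$ local-global compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rbar$ be an $n$-dimensional mod-$p$ Galois representation arising from a definite unitary group. Le, Le Hung, Morra, Park and Qian proved, under Taylor--Wiles hypotheses, that the Hecke eigenspace of $\rbar$ determines the restriction of $\rbar$ to the decomposition group at an unramified $p$-adic place, as soon as it contains a generic Fontaine--Laffaille Serre weight. We give a short proof under the same hypotheses. The central step, that certain ratios of minors separate Fontaine--Laffaille modules, is done by Gaussian elimination along a permutation with as few cycles as possible. The modularity of extremal weights is replaced by Krull's principal ideal theorem.
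\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and the main result}\label{sub:main}

Fix a prime $p$, an integer $n\geq 2$ and a $p$-adic field $K$. Spaces of mod-$p$ automorphic forms provide representations of $\GL_n(K)$ which are expected to realize a mod-$p$ local Langlands correspondence. If they do, each of them must remember an $n$-dimensional representation of $G_K=\mathrm{Gal}(\ovl{K}/K)$, including its extension classes.

We work in the setting of \cite[\S 10.3]{LLMPQ}. Let $F$ be a CM field with maximal totally real subfield $F^+\neq\Q$, and suppose that the places of $F^+$ above $p$ split in $F$. Let $G$ be a unitary group in $n$ variables over $F^+$, split by $F$ and compact at infinity. Choose places $\tld{v}\mid v\mid p$ of $F$ and $F^+$, put $K=F_{\tld{v}}$, and identify $G(F^+_v)$ with $\GL_n(K)$. Write $\bK=\GL_n(\cO_K)$. A compact open subgroup $U^v\subseteq G(\A_{F^+}^{\infty,v})$ is \emph{sufficiently small} if every conjugate of $\bK U^v$ meets $G(F^+)$ in a group of order prime to $p$. A continuous representation $\rbar:G_F\to\GL_n(\ovl{\F}_p)$ defines a maximal ideal $\fm$ of the Hecke algebra at almost all split places, normalized as in \cite[\S 2.3]{CEGGPS}. Set
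\[
\pi(\rbar)=\bigl\{\text{locally constant }G(F^+)\backslash G(\A_{F^+}^\infty)/U^v\to\ovl{\F}_p\bigr\}[\fm].
\]
A Serre weight, that is, an irreducible smooth mod-$p$ representation of $\bK$, is \emph{modular} if it embeds in $\pi(\rbar)$.

\begin{thm}[{\cite[Theorem 1.1.1]{LLMPQ}}]\label{thm:main}
Suppose that
\begin{enumerate}
\item $K$ is unramified over $\Q_p$;
\item $U^v$ is sufficiently small;
\item $\rbar(G_{F(\zeta_p)})$ is adequate;
\item there is a modular Serre weight $V=F(\lambda)$ whose highest weight satisfies $\lambda_{j,i}-\lambda_{j,i+1}\geq 5n$ and $\lambda_{j,1}-\lambda_{j,n}\leq p-6n$ for all $i<n$ and all embeddings $j$ of $K$.
\end{enumerate}
Then $\rbar|_{G_K}$ is determined up to isomorphism by the $\GL_n(K)$-representation $\pi(\rbar)$.
\end{thm}

In other words, two such global situations with the same $n$ and $K$ and with isomorphic $\pi(\rbar)$ have isomorphic $\rbar|_{G_K}$. The purpose of this paper is to give a short proof of this theorem.

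\subsection{Previous results}

Breuil and Diamond \cite{BD} treated $\GL_2$. They introduced the method which we also follow: extension classes are read off from Hecke operators divided by a power of $p$. It was extended to $\GL_3(\Q_p)$ in \cite{HLM,LMP}, and to certain maximally nonsplit ordinary representations for $\GL_3(K)$ and $\GL_n(\Q_p)$ in \cite{Enns,PQ}. Scholze \cite{Scholze} found a different method for $n=2$, based on the Lubin--Tate tower.

Theorem~\ref{thm:main} is due to Le, Le Hung, Morra, Park and Qian \cite{LLMPQ}, and we know of no other proof. Its main step is a separation theorem for a family of invariant functions. That step occupies \S\S 3--7 of their paper and proceeds by stratifying the moduli space and analyzing loops in a graph attached to each stratum. Their proof also uses the irreducible components of the Emerton--Gee stack and the modularity of extremal weights \cite{OBW}.

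We keep their overall plan. The functions $f_{w,I}$, the types $\tau_w$ and the Hecke operators below are theirs, up to conventions, and so are the three statements of \S\ref{sub:ingredients}. Our contribution lies in the proofs, chiefly of Theorems~\ref{thm:sep} and~\ref{thm:weights}.

\subsection{Main ingredients in the proof}\label{sub:ingredients}

Put $f=[K:\Q_p]$, $\cJ=\Z/f$ and $W=S_n^{\cJ}$. Let $\rhobar=\rbar|_{G_K}\otimes\ovl{\varepsilon}^{\,n-1}$, where $\varepsilon$ is the cyclotomic character. Hypothesis (4) implies that $\rhobar$ comes from a Fontaine--Laffaille module, which is given by a tuple of invertible matrices $A=(A_j)_{j\in\cJ}$. A change of basis replaces $A$ by an \emph{equivalent} tuple, meaning one of the form
\[
(b_jA_j\ovl{b}_{j-1}^{\,-1})_{j\in\cJ},
\]
where $b_j$ is invertible and upper triangular, and $\ovl{b}_j$ is its diagonal part. We have to recover the equivalence class of $A$ from $\pi(\rbar)$.

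\subsubsection{Invariant functions}
We identify a permutation $w$ with the matrix sending the $k$-th basis vector to the $w(k)$-th. For $w\in W$, let $\Delta_{k,j}(A,w)$ be the minor of $A_jw_j$ with rows and columns $k,\dots,n$, and put $\Delta_{n+1,j}=1$. Let $W(A)$ be the set of $w$ for which none of these minors vanishes. A \emph{cycle} of $w$ is an orbit of the permutation
\[
\widehat{w}:(k,j)\mapsto(w_j(k),j-1)
\]
of $\{1,\dots,n\}\times\cJ$. For $w\in W(A)$ and a cycle $I$ of $w$, set
\[
f_{w,I}(A)=\prod_{(k,j)\in I}\frac{\Delta_{k,j}(A,w)}{\Delta_{k+1,j}(A,w)}.
\]
The factors are the pivots of Gaussian elimination on $A_jw_j$, starting from the last row. An equivalence multiplies each minor by a unit and the $(k,j)$-th pivot by $\beta(k,j)/\beta(\widehat{w}(k,j))$, where $\beta(k,j)$ is the $k$-th diagonal entry of $b_j$. So it preserves $W(A)$ and $f_{w,I}(A)$.

\begin{thm}\label{thm:sep}
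Let $A,A'$ be tuples of invertible matrices over a field. Suppose that $W(A)=W(A')$ and that $f_{w,I}(A)=f_{w,I}(A')$ for every $w\in W(A)$ and every cycle $I$ of $w$. Then $A$ and $A'$ are equivalent.
\end{thm}

Each $w\in W(A)$ gives coordinates on the set of $A$, through the factorization of $Aw$ into an upper triangular and a lower unitriangular matrix $L$. In \cite{LLMPQ}, $w$ is the permutation attached to the semisimplification of $\rhobar$. A torus then still acts on $L$ after the pivots are fixed, and one has to produce all its invariant monomials. We choose instead a $w\in W(A)$ with the \emph{fewest cycles}. Once the pivots are fixed, the entries of $L$ themselves are then determined, one at a time, each by a transposition or by a single cross-ratio.

\begin{exam}
Let $f=1$ and $A=\left(\begin{smallmatrix}\alpha&0\\x&\beta\end{smallmatrix}\right)$ with $x\neq0$. For $w=1$, the entry $L_{21}=x/\beta$ can be rescaled without changing the pivots. For $w=(1\,2)$, the last pivot is $x$ and $L_{21}=\beta/x$. Their product is $f_{1,\{2\}}(A)$.
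\end{exam}

\subsubsection{Serre weights}
To each $w\in W$ one attaches a tame inertial type $\tau_w$, and thus a representation $\sigma(\tau_w)$ of $\bK$ whose reduction contains $V$ exactly once.

\begin{thm}\label{thm:weights}
Under the hypotheses of Theorem~\ref{thm:main}, we have $w\in W(A)$ if and only if $V$ is the only modular constituent of the reduction of $\sigma(\tau_w)$.
\end{thm}

The ``only if'' part follows from the divisibility of the minors of a Breuil--Kisin module. For the ``if'' part, we lift a vanishing minor $\Delta_{k,j}(A,w)$ to a nonunit of the deformation ring of type $\tau_w$ which divides a power of $p$. Its zero locus on the support of a patched module has codimension at most one and lies in characteristic $p$. The weight $V$ cannot account for this locus, so a second weight must be modular.

\subsubsection{Normalized Hecke operators}
For each $w$ and each cycle $I$ we define, by purely local means, a lattice $\Lambda^+\subseteq\sigma(\tau_w)$ and a normalized Hecke operator $\tld{U}_{w,I}$.

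\begin{thm}\label{thm:hecke}
Under the hypotheses of Theorem~\ref{thm:main}, let $w\in W(A)$. Then $\tld{U}_{w,I}$ acts on the nonzero space $\Hom_{\bK}(\Lambda^+,\pi(\rbar))$ with the single eigenvalue $\ovl{\kappa}f_{w,I}(A)^{-1}$. The constant $\ovl{\kappa}\in\ovl{\F}_p^\times$ is independent of $A$ and of the global situation.
\end{thm}

Thus $\pi(\rbar)$ determines $W(A)$ and every $f_{w,I}(A)$, and Theorem~\ref{thm:main} follows.

\begin{rmk}
In \cite{LLMPQ}, Theorem~\ref{thm:sep} is proved for points with values in Noetherian algebras, and the operator of Theorem~\ref{thm:hecke} is shown to be scalar. Theorem~\ref{thm:main} needs neither refinement, and we do not prove them.
\end{rmk}

\subsection{Overview of the paper}

In \S\ref{sec:prel} we state the local results that we quote. In \S\ref{sec:inv}, which uses only linear algebra, we prove Theorem~\ref{thm:sep}. In \S\ref{sec:lifts} we lift the minors $\Delta_{k,j}$ to deformation rings. In \S\ref{sec:LGC} we recall the two global inputs, classical local-global compatibility and Taylor--Wiles patching, and prove the remaining theorems. No result of \cite{LLMPQ} or \cite{OBW} is used.

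\subsection{Notation}

From now on $K$ is unramified, with residue field $\F_q$, and $\bK_1$ is the kernel of $\bK\to\GL_n(\F_q)$. Our coefficient field is a sufficiently large finite extension $E$ of $\Q_p$, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. We follow the conventions of \cite{MLM}. The element $j\in\cJ$ stands for the embedding $\sigma_0\circ\varphi^{-j}$ of $K$, for a fixed $\sigma_0$. The character $\varepsilon$ has Hodge--Tate weight $1$, and the Artin map $\Art$ sends uniformizers to geometric Frobenius elements.

A \emph{weight} is an element of $(\Z^n)^{\cJ}$. We put $\eta=(n-1,\dots,1,0)_{j\in\cJ}$, and write $\gamma\geq0$ if $\gamma$ is a sum of positive roots, possibly empty. A weight $\nu$ is \emph{$m$-generic} if $m<\nu_{j,a}-\nu_{j,b}<p-m$ for all $j$ and all $a<b$. We fix $\lambda$ and $V$ as in Theorem~\ref{thm:main} and put
\[
\mu=\lambda+\eta,\qquad d=n^2+f\tbinom n2 .
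\]
The weight $\mu$ is $5n$-generic.

\section{Preliminaries}\label{sec:prel}

\subsection{Inertial types and Serre weights}\label{sub:types}

Let $\tau$ be a tame inertial type which is multiplicity free. The inertial local Langlands correspondence (\cite[Theorem 3.7]{CEGGPS}, \cite[\S 2.5]{MLM}) attaches to it an irreducible representation $\sigma(\tau)$ of $\GL_n(\F_q)$. An irreducible smooth $\ovl{\Q}_p$-representation $\Pi$ of $\GL_n(K)$ contains $\sigma(\tau)$ if and only if its parameter $\varsigma$ has inertial type $\tau$, and then $\Pi^{\bK_1}\cong\sigma(\tau)$. A decomposition $\tau=\tau_1\oplus\tau_2$ into inertial types induces a decomposition $\varsigma=\varsigma_1\oplus\varsigma_2$. In this case $\Pi$ is the normalized parabolic induction of the representations with parameters $\varsigma_1$ and $\varsigma_2$, and $\sigma(\tau)$ is parabolically induced from $\sigma(\tau_1)\otimes\sigma(\tau_2)$. Either of the two opposite parabolic subgroups may be used.

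Let $\tld{W}=(\Z^n)^{\cJ}\rtimes W$, acting on $(\mathbb{R}^n)^{\cJ}$, and write $t_\nu$ for translation by $\nu$. The base alcove is defined by $0<\langle x,\alpha^\vee\rangle<1$ for all positive roots $\alpha$. An element of $\tld{W}$ is \emph{dominant} (resp.\ \emph{restricted}) if it sends this alcove into the region where $0<\langle x,\alpha^\vee\rangle$ (resp.\ $0<\langle x,\alpha^\vee\rangle<1$) for all simple $\alpha$. Let $w_0\in W$ be the longest element and $\tld{w}_h=w_0t_{-\eta}$. Left multiplication by $\tld{w}_h$ preserves the set of restricted elements. The order $\uparrow$ on $\tld{W}$ is generated by reflecting alcoves upwards across root hyperplanes, so $\tld{x}\uparrow\tld{y}$ implies $\tld{x}(0)\leq\tld{y}(0)$.

We use the tame types $\tau(s,\nu)$ of \cite[\S 2.4]{MLM}, which are multiplicity free when $\nu$ is $1$-generic, and the labels $F_{(\tld{w}_1,\omega)}$ for Serre weights of \cite[\S 2.2]{MLM}. About the labels we only need that $F_{(t_c,\mu-c)}=V$ for every $W$-invariant weight $c$. The following is Jantzen's generic decomposition pattern.

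\begin{prop}[{\cite[Propositions 2.3.7 and 2.5.5]{MLM}, \cite[Theorem 5.4]{DL}}]\label{prop:JH}
Let $s\in W$ and let $\nu$ be $2n$-generic. The constituents of the reduction of $\sigma(\tau(s,\nu))$ are the Serre weights
\[
F_{(\tld{w}_1,\ t_\nu s\tld{w}_2^{-1}(0))}\qquad\text{with $\tld{w}_1$ restricted, $\tld{w}_2$ dominant and $\tld{w}_2\uparrow\tld{w}_h\tld{w}_1$}.
\]
Those with $\tld{w}_2=\tld{w}_h\tld{w}_1$ have multiplicity one.
\end{prop}

For $w\in W$ we put $\tau_w=\tau(w,\mu-w\eta)$. Taking $\tld{w}_1=1$ and $\tld{w}_2=\tld{w}_h$ shows that $V$ occurs exactly once in the reduction of $\sigma(\tau_w)$.

\subsection{\'Etale $\varphi$-modules and Fontaine--Laffaille theory}

The letter $R$ denotes an Artinian local $\F$-algebra with residue field $\F$. Let $\varphi$ be the $R$-linear endomorphism $u\mapsto u^p$ of $R(\!(u)\!)$; our $u$ is the variable $v$ of \cite{MLM}. Let $K_\infty$ be obtained from $K$ by adjoining compatible $p$-power roots of $-p$. A tuple $X\in\GL_n(R(\!(u)\!))^{\cJ}$ defines an \'etale $\varphi$-module, in which $X_j$ is the matrix of Frobenius from component $j-1$ to component $j$. Fontaine's contravariant equivalence \cite{Fontaine} turns it into a representation $\bV(X)$ of $G_{K_\infty}$ over $R$. We have $\bV(X)\cong\bV(Y)$ if and only if there are $g_j\in\GL_n(R(\!(u)\!))$ with
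\begin{equation}\label{eq:phi}
g_jX_j=Y_j\varphi(g_{j-1})\qquad(j\in\cJ).
\end{equation}

Given $\rhobar:G_K\to\GL_n(\F)$, let $R^\square$ be its universal lifting ring over $\cO$. Let $R^\mu$ and $R^\tau$ be the reduced $\cO$-flat quotients \cite{Kisin} for crystalline lifts of Hodge--Tate weights $\mu$, and for potentially crystalline lifts of weights $\eta$ and type $\tau$. They are zero if there is no such lift.

\begin{prop}[{\cite{FL}, \cite[\S 2.4.1]{CHT}, \cite[\S 2.2]{HLM}}]\label{prop:FL}
To $A\in\GL_n(R)^{\cJ}$ one can attach a representation $\rho_A$ of $G_K$ on a free $R$-module of rank $n$, compatibly with change of $R$, so that the following hold.
\begin{enumerate}
\item Equivalent tuples give isomorphic representations.
\item $\rho_A|_{G_{K_\infty}}\cong\bV((A_ju^{\mu_j})_j)$.
\item Suppose that $R^\mu\neq0$. Then $R^\mu$ is a power series ring over $\cO$ in $d$ variables, and $\rhobar\cong\rho_A$ for some $A\in\GL_n(\F)^{\cJ}$. For every lift $A'$ of $A$ to $R$, the representation $\rho_{A'}$ arises from a homomorphism $R^\mu\to R$.
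\end{enumerate}
\end{prop}

Here one twists by a crystalline character to move the entries of $\mu$ into $[0,p-2]$. Then $\rho_A$ is attached to the Fontaine--Laffaille module of weight $\mu$ whose divided Frobenius maps have matrices $A_j$ in a basis adapted to the filtration. The comparison (2) comes from an isomorphism of functors, so it respects the action of $R$.

\subsection{Breuil--Kisin modules with descent}

\begin{prop}\label{prop:BK}
Let $\tau=\tau(s,\nu)$ with $\nu$ a $2n$-generic weight, and suppose that $R^\tau\neq0$. There are matrices $C_j\in\mathrm{M}_n(R^\tau[\![u]\!])$, for $j\in\cJ$, with the following properties.
\begin{enumerate}
\item $C_j(0)$ is upper triangular. The $m\times m$ minors of $C_j$ are divisible by $(u+p)^{\binom m2}$, and for $m=n$ the quotient is a unit.
\item The lift of $\rhobar$ given by a homomorphism $R^\tau\to R$ restricts on $G_{K_\infty}$ to $\bV((C_js_j^{-1}u^{\nu_j})_j)$.
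\item Let $I$ be a cycle of $s$. There are a decomposition $\tau=\tau_1\oplus\tau_2$ into inertial types and a constant $c\neq0$, depending only on $(s,\nu,I)$, with the following property. For each point $\psi:R^\tau\to\ovl{\Z}_p$, with associated lift $\rho_\psi$, the summand $\varsigma_1$ of type $\tau_1$ of $\WD(\rho_\psi)$ satisfies
\[
\det\varsigma_1(\Art(p))=c\prod_{(k,j)\in I}\psi\bigl(C_j(0)_{kk}\bigr)^{-1}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Proposition 7.2.3]{MLM}, the universal lift over $R^\tau$ comes from a Breuil--Kisin module $\mathfrak{M}$ with descent datum of type $\tau$ and elementary divisors bounded by $\eta$. We let $C_j$ be the matrices denoted $A^{(j)}_{\mathfrak{M},\beta}$ in \cite[\S 5.1]{MLM}, for an eigenbasis $\beta$. They are upper triangular modulo $u$ by construction. The rest of (1) is the bound on elementary divisors \cite[\S 5.3]{MLM}, and (2) is \cite[\S 5.4]{MLM}.

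For (3) we unwind the definition of these matrices. The descent datum is relative to a tame extension $L'/K$ of some residue degree $r$. Its Galois group is generated by inertia and a fixed arithmetic Frobenius element $g$. The fibre of $\mathfrak{M}$ at the origin specializes under $\psi$ to $D=D_{\mathrm{cris}}(\rho_\psi^\vee|_{G_{L'}})$. The eigenbasis, ordered by the orientation of $\tau$, gives a basis $(e_{k,j})_k$ of the component $D_j$, for each $j\in\Z/fr$. Inertia acts on each $e_{k,j}$ by a character depending only on $(s,\nu,k,j)$, and
\[
g(e_{k,j})=e_{k,j+f},\qquad\varphi(e_{s_j(k),j-1})=\psi\bigl(C_j(0)_{kk}\bigr)\,e_{k,j}.
\]
Now $\WD(\rho_\psi)^\vee$ is the space $D_0$, on which a geometric Frobenius element acts by $g^{-1}\varphi^f$. The $e_{k,0}$ with $(k,0)\in I$ span a direct summand, which we take as $\varsigma_1^\vee$. On it $g^{-1}\varphi^f$ is a monomial matrix of determinant $\pm\prod_{(k,j)\in I}\psi(C_j(0)_{kk})$. Replacing this Frobenius element by $\Art(p)$ changes the determinant by a fixed value of $\det\tau_1$.
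\end{proof}

\section{The invariant functions}\label{sec:inv}

In this section we prove Theorem~\ref{thm:sep}. We fix $A$ and $A'$ satisfying its hypotheses.

\subsection{Reduction to one matrix}

Let $\widehat{A}$ be the matrix indexed by $\{1,\dots,n\}\times\cJ$, ordered one block after another, whose $(j,j-1)$ block is $A_j$ and whose other blocks vanish. A nonzero minor of $\widehat{A}$ has as many columns in block $j-1$ as it has rows in block $j$. So every element of $W(\widehat{A})$ has the form $\widehat{w}$. Since $\widehat{A}\widehat{w}$ is block diagonal with blocks $A_jw_j$, we get $W(\widehat{A})=\{\widehat{w}\mid w\in W(A)\}$, with the same pivots and the same cycles. If $\widehat{A}'=b\widehat{A}\,\ovl{b}^{\,-1}$, then $b=\widehat{A}'\,\ovl{b}\widehat{A}^{-1}$ is block diagonal, and $A'$ is equivalent to $A$.

We may therefore assume that $f=1$. We drop the index $j$ and write $d_k=\Delta_k/\Delta_{k+1}$ for the pivots.

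\subsection{Flag minors and cross-ratios}

For a list $T$ of columns, the \emph{flag minor} $[T]=[T]_A$ is the minor of $A$ with these columns and the last $|T|$ rows. Thus $\Delta_k(A,w)=[w(k),\dots,w(n)]$. Adding to a row a multiple of a lower row changes no flag minor.

Suppose that $[T]\neq0$. By Laplace expansion we can remove the columns of $T$ one at a time while keeping the flag minor nonzero. Since the rows of $A$ are independent, we can likewise add the other columns one at a time. So $[T]=\pm\Delta_k(A,w)$ for some $w\in W(A)$. It follows that \emph{the same flag minors vanish for $A$ and for $A'$}.

For distinct columns $a,b,c$ and a list $S$ of other columns, we have the Pl\"ucker relation
\begin{equation}\label{eq:plucker}
[a,S]\,[b,c,S]+[b,S]\,[c,a,S]+[c,S]\,[a,b,S]=0.
\end{equation}
To see this, truncate all columns to their last $|S|+2$ entries. If the columns in $S$ become dependent, every term vanishes. Otherwise the left side is an alternating trilinear form in $a,b,c$ on the two-dimensional quotient by their span.

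The next lemma recovers a cross-ratio from two invariant functions. Its first step is the familiar passage to a face of the moment polytope \cite{GS}. For the role of cross-ratios as torus invariants, compare \cite{DW}.

\begin{lemma}\label{lem:cross}
If the three terms of \eqref{eq:plucker} are nonzero for $A$, then they are proportional to the corresponding three terms for $A'$.
\end{lemma}

\begin{proof}
Assign an integer $h(x)$ to each column $x$, with $h=0$ on $\{a,b,c\}$, with distinct negative values on $S$, and with distinct positive values elsewhere. The \emph{height} of a nonzero row is the least value of $h$ on its support. Its \emph{leading part} is obtained by replacing with zero the entries in columns where $h$ is larger.

We treat the rows from the bottom up. If the leading part of a row is a combination of the leading parts of lower rows, then subtracting the same combination of these rows raises its height. After finitely many such operations, the leading parts form an invertible matrix $A^0$. Let $h_l$ be the resulting height of row $l$. As $A^0$ is invertible, the $h_l$ are the values of $h$, with the same multiplicities.

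Let $T$ be a set of $n-l+1$ columns and put $h(T)=\sum_{x\in T}h(x)$. Expanding the determinant shows that $[T]_A=0$ if $h(T)<h_l+\dots+h_n$, and that $[T]_A=[T]_{A^0}$ in the case of equality. Some $[T]_{A^0}$ is nonzero, and equality holds for this $T$. Hence
\[
h_l+\dots+h_n=\min\{h(T)\mid |T|=n-l+1,\ [T]_A\neq0\}.
\]
In particular $A'$ has the same heights as $A$. Put $k=n-|S|-1$. No set of columns has a smaller value of $h$ than $S$, and $[a,S]$ and $[a,b,S]$ are nonzero. So the minimum is $h(S)$ both for $l=k+1$ and for $l=k$. Therefore the rows of height zero are $k_-<k<k_+$ for some $k_\pm$, and the other rows below row $k$ are exactly those of negative height.

Consider the six permutations $w$ with $h(w(l))=h_l$ for all $l$. They send $\{k_-,k,k_+\}$ onto $\{a,b,c\}$ and agree elsewhere. For each of them $\Delta_l(A,w)=\Delta_l(A^0,w)$, and $A^0w$ is diagonal apart from an invertible $3\times3$ block on $\{k_-,k,k_+\}$. The lower right minors of this block of sizes one and two are nonzero, because they are factors of
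\[
\Delta_{k+1}(A,w)=\pm[w(k_+),S]\quad\text{and}\quad\Delta_k(A,w)=\pm[w(k),w(k_+),S],
\]
where the two signs agree. So all six permutations lie in $W(A)$, and they share the pivots $d_l(A,w)$ for $l\notin\{k_-,k,k_+\}$.

Starting from $k$, apply $w^{-1}$ until we first reach $\{a,b,c\}$, possibly after no step. The set $I$ of indices visited is the same for all six $w$, and it meets $\{k_-,k,k_+\}$ only in $k$. By symmetry we may assume that we end at $b$. Let $w_1,w_2$ be the two permutations among the six which send $k$ to $b$, with $w_1(k_+)=a$ and $w_2(k_+)=c$. Both have $I$ as a cycle, and
\[
\frac{f_{w_1,I}(A)}{f_{w_2,I}(A)}=\frac{d_k(A,w_1)}{d_k(A,w_2)}=-\frac{[c,S]\,[a,b,S]}{[a,S]\,[b,c,S]}.
\]
The same formula holds for $A'$, with the same $w_1$, $w_2$ and $I$. Thus the ratio of the third term to the first is the same for $A$ and $A'$. As the three terms add up to zero, the lemma follows.
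\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep}}

Choose $w\in W(A)$ with the fewest cycles. Conjugation by a diagonal matrix $t$ multiplies $d_k(A',w)$ by $t_k/t_{w(k)}$. The pivots of $A$ and $A'$ have the same product along each cycle of $w$, so we may assume that $d_k(A,w)=d_k(A',w)$ for all $k$. Write
\[
Aw=BL,\qquad A'w=B'L',
\]
where $B,B'$ are upper triangular, with these pivots on the diagonal, and $L,L'$ are lower unitriangular. It suffices to show that $L=L'$, since $B'B^{-1}$ is unitriangular.

Suppose not. Choose $i<j$ with $\delta=L'_{ji}-L_{ji}\neq0$ and with $j-i$ minimal. Let $w'=w\circ(i\,j)$ and put
\[
m_k=\frac{\Delta_k(A,w')}{\Delta_k(A,w)},\qquad m'_k=\frac{\Delta_k(A',w')}{\Delta_k(A',w)}.
\]
These equal $-1$ for $k\leq i$ and $1$ for $k>j$. For $i<k\leq j$, the number $m_k$ is the minor of $L$ with rows $k,\dots,j$ and columns $k,\dots,j-1,i$. It is the sum of $L_{ji}$ and a polynomial in entries of $L$ closer to the diagonal. By the choice of $i$ and $j$,
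\begin{equation}\label{eq:shift}
m'_k=m_k+\delta\qquad(i<k\leq j).
\end{equation}
Since $m_k$ and $m'_k$ vanish together, neither vanishes. Hence $w'\in W(A)$. Composing with $(i\,j)$ either merges two cycles of $w$ or splits one, and merging is excluded by the choice of $w$. So the cycle $I$ of $w'$ which contains $j$ does not contain $i$.

Suppose first that $m_{i+1}=\dots=m_j$. From $d_k(A,w')=d_k(A,w)\,m_k/m_{k+1}$ we get
\[
f_{w',I}(A)=m_j\prod_{k\in I}d_k(A,w).
\]
By \eqref{eq:shift} the analogous formula holds for $A'$. So $m_j=m'_j$, contradicting \eqref{eq:shift}.

Otherwise $m_k\neq m_{k+1}$ for some $i<k<j$. Take $(a,b,c)=(w(i),w(k),w(j))$, and let $S$ list the $w(l)$ with $l>k$ and $l\neq j$. Then
\[
m_{k+1}=\frac{[a,S]}{[c,S]},\qquad m_k=\frac{[b,a,S]}{[b,c,S]}.
\]
After division by $[c,S]\,[b,c,S]$, the three terms of \eqref{eq:plucker} are therefore $m_{k+1}$, $m_k-m_{k+1}$ and $-m_k$. They are nonzero, so Lemma~\ref{lem:cross} gives $m_km'_{k+1}=m'_km_{k+1}$. By \eqref{eq:shift} this says $\delta(m_k-m_{k+1})=0$, which is again a contradiction. \qed

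\section{Lifts of invariant functions}\label{sec:lifts}

In this section $\rhobar$ is any representation with $R^\mu\neq0$. We fix $A\in\GL_n(\F)^{\cJ}$ with $\rhobar\cong\rho_A$.

\subsection{Comparison of Frobenius matrices}

Say that a weight $\nu$ is \emph{close to $\mu$} if, for each $j$, the entries of $\mu_j-\nu_j$ lie in $[-n,2n]$ and have sum $\binom n2$. Such a weight is $2n$-generic. The following is a variant of the usual uniqueness argument for generic Breuil--Kisin modules (\cite[\S 3.2]{LLL}, \cite[\S 5.4]{MLM}).

\begin{lemma}\label{lem:compare}
Let $\tau=\tau(s,\nu)$ with $\nu$ close to $\mu$. Let $R^\tau\to R$ be a homomorphism whose associated lift is isomorphic to $\rho_{A'}$, for some $A'\in\GL_n(R)^{\cJ}$. Then over $R$ we have
\[
C_j=\tld{A}_j\,u^{\mu_j-\nu_j}s_j,
\]
where $\tld{A}_j\in\GL_n(R[\![u]\!])$ and $\tld{A}(0)$ is equivalent to $A'$.
\end{lemma}

\begin{proof}
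Propositions~\ref{prop:FL}(2) and~\ref{prop:BK}(2), together with \eqref{eq:phi}, give $g_j\in\GL_n(R(\!(u)\!))$ such that
\begin{equation}\label{eq:compare}
u^{\nu_j}\varphi(g_{j-1})u^{-\mu_j}=s_jC_j^{-1}g_jA'_j.
\end{equation}
Let $e$ be the least order in $u$ of an entry of any $g_j$. By Proposition~\ref{prop:BK}(1), $u^{n-1}C_j^{-1}$ is integral. So the entries of the right side have order $>e-n$. Since $\nu_{j,a}-\mu_{j,b}<p-4n$ for all $a,b$, some entry of a left side has order $<pe+p-4n$. Hence $(p-1)(e+1)>0$, and the $g_j$ are integral. For $a>b$ we have $\nu_{j,a}-\mu_{j,b}<-4n$, so \eqref{eq:compare} also shows that $b_j=g_j(0)$ is upper triangular. Taking determinants, $\det g_j$ is a unit multiple of $\varphi(\det g_{j-1})$. Modulo the maximal ideal of $R$ the order of $\det g_j$ is thus $p$ times that of $\det g_{j-1}$. All these orders therefore vanish, and $g_j\in\GL_n(R[\![u]\!])$.

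As $0<\mu_{j,a}-\mu_{j,b}<p$ for $a<b$, the matrix $h_j=u^{\mu_j}\varphi(g_{j-1})u^{-\mu_j}$ is integral with constant term $\ovl{b}_{j-1}$. Now take $\tld{A}_j=g_jA'_jh_j^{-1}$.
\end{proof}

\subsection{Normalized minors}

Keep $\tau=\tau(s,\nu)$ as in Lemma~\ref{lem:compare}, with $R^\tau\neq0$. For a set $T$ of $m$ columns, divide the minor of $C_j$ with columns $T$ and the last $m$ rows by $(u+p)^{\binom m2}$. Let $x_{T,j}\in R^\tau$ be the constant term of the quotient. We abbreviate $x_{k,j}=x_{\{k,\dots,n\},j}$ and put $x_{n+1,j}=1$. The matrix $C_j(0)$ is upper triangular and $R^\tau$ has no $p$-torsion. Hence, with $m=n-k+1$,
\begin{equation}\label{eq:x}
x_{T,j}=0\quad\text{if }T\neq\{k,\dots,n\},\qquad p^{\binom m2}x_{k,j}=\prod_{l\geq k}C_j(0)_{ll}.
\end{equation}
In particular $x_{k,j}$ divides $\det C_j(0)$, so it divides a power of $p$.

When $\tau=\tau_w$, Lemma~\ref{lem:compare} reads $C_j=\tld{A}_jw_ju^{\eta_j}$. The homomorphism $R^{\tau_w}\to R$ therefore sends
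\begin{equation}\label{eq:reduction}
x_{k,j}\longmapsto\Delta_{k,j}(\tld{A}(0),w),
\end{equation}
which is a unit multiple of $\Delta_{k,j}(A',w)$.

\begin{prop}\label{prop:divisor}
Let $w\notin W(A)$ and suppose that $R^{\tau_w}\neq0$. There is a nonunit $x\in R^{\tau_w}$ which divides a power of $p$ and for which the ring
\[
Q=(R^\mu/\varpi)\otimes_{R^\square}(R^{\tau_w}/x)
\]
has dimension less than $d$.
\end{prop}

\begin{proof}
Choose $(k,j)$ with $\Delta_{k,j}(A,w)=0$ and let $x=x_{k,j}$. It is a nonunit by \eqref{eq:reduction} with $R=\F$. The ring $Q$ is a quotient of the $d$-dimensional domain $R^\mu/\varpi$, so it suffices to show that it is a proper quotient.

Take $R=\F[\epsilon]/(\epsilon^{n+1})$ and $A'=A+\epsilon w^{-1}$. Then $\Delta_{k,j}(A',w)$ is a monic polynomial in $\epsilon$ of degree at most $n$, so it is nonzero. By Proposition~\ref{prop:FL}(3), $\rho_{A'}$ arises from a homomorphism $R^\mu/\varpi\to R$. By \eqref{eq:reduction}, this homomorphism cannot factor through $Q$.
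\end{proof}

\subsection{Types and Serre weights}

As in \cite{LLL}, we exclude a Serre weight by finding a type which contains it and in which $\rhobar$ has no lift. Here a single explicit type suffices.

\begin{prop}\label{prop:elim}
Let $w\in W(A)$, and let $V'\neq V$ be a constituent of the reduction of $\sigma(\tau_w)$. There is a multiplicity free tame type $\tau$ with $R^\tau=0$ such that $V'$ is a constituent of the reduction of $\sigma(\tau)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:JH} we can write $V'=F_{(\tld{w}_1,\omega)}$, where
\[
\omega=\mu-w(\eta+y),\qquad y=-\tld{w}_2^{-1}(0),
\]
and $\tld{w}_2\uparrow\tld{w}_h\tld{w}_1$ is dominant. Write $\tld{w}_h\tld{w}_1=t_\xi z$ with $z\in W$. This element is restricted, so $\xi$ is dominant and $\xi_{j,1}-\xi_{j,n}\leq n-1$. The weight $y$ is a permutation of the dominant weight $\tld{w}_2(0)\leq\xi$. Hence $y\geq w_0\tld{w}_2(0)\geq w_0\xi$, and the entries of $y_j$ lie between $\xi_{j,n}$ and $\xi_{j,1}$. So $\gamma=y-w_0\xi$ satisfies $\gamma\geq0$, and its entries have absolute value less than $n$.

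Define $\tau=\tau(s,\nu)$ by $t_\nu s=t_\omega ww_0\tld{w}_h\tld{w}_1$. Explicitly,
\[
\nu=\mu-w(\eta+\gamma),\qquad s=ww_0z.
\]
Then $\nu$ is close to $\mu$. By Proposition~\ref{prop:JH}, applied with the pair $(\tld{w}_1,\tld{w}_h\tld{w}_1)$, the reduction of $\sigma(\tau)$ contains $V'$.

Suppose that $R^\tau\neq0$. Lemma~\ref{lem:compare} with $R=\F$ gives
\[
C_j=\tld{A}_jw_j\,u^{\eta_j+\gamma_j}\,w_j^{-1}s_j,\qquad w\in W(\tld{A}(0)).
\]
Fix $k$, and put $m=n-k+1$ and $T=s_j^{-1}w_j\{k,\dots,n\}$. Over $\F$, the minor of $C_j$ with columns $T$ and the last $m$ rows has order exactly $\binom m2+\sum_{l\geq k}\gamma_{j,l}$. The sum is $\leq0$ because $\gamma\geq0$, and it is $\geq0$ by Proposition~\ref{prop:BK}(1). So it vanishes and $x_{T,j}$ is a unit. By \eqref{eq:x}, $T=\{k,\dots,n\}$.

This holds for all $k$ and $j$, so $\gamma=0$ and $s=w$. Then $z=w_0$, and $\tld{w}_1=t_c$ with $c=\eta+w_0\xi=\eta+y$. A translation $t_c$ is restricted only if $c$ is $W$-invariant. Hence $V'=F_{(t_c,\mu-c)}=V$, a contradiction.
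\end{proof}

\section{Local-global compatibility}\label{sec:LGC}

We now assume the hypotheses of Theorem~\ref{thm:main} and put $\rhobar=\rbar|_{G_K}\otimes\ovl{\varepsilon}^{\,n-1}$. By adequacy $\rbar$ is absolutely irreducible. We take $\F$ large enough to define $\rbar$ and regard $\pi(\rbar)$ as a representation over $\F$. This affects neither the modular weights nor the eigenvalues below.

\subsection{Automorphic forms and patching}\label{sub:global}

For an $\cO$-algebra $B$, let $\cS(B)$ be the localization at $\fm$ of the space of locally constant $B$-valued functions on $G(F^+)\backslash G(\A^\infty_{F^+})/U^v$. Thus $\pi(\rbar)=\cS(\F)[\fm]$, and a Serre weight is modular exactly when it embeds in $\cS(\F)$. Since $U^v$ is sufficiently small, $\Hom_{\bK}(-,\cS(\F))$ is exact on smooth $\F$-representations. For a lattice $\Lambda$ in a representation of $\GL_n(\F_q)$, the module $\Hom_{\bK}(\Lambda,\cS(\cO))$ is finite free over $\cO$, with reduction $\Hom_{\bK}(\Lambda,\cS(\F))$.

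We use classical local-global compatibility (\cite[Theorem 7.2.1]{EGH}, \cite{Caraiani}) in the following form. The representation $\cS(\ovl{\Q}_p)$ of $\GL_n(K)$ is a direct sum of irreducible representations $\Pi$. Each $\Pi$ comes with a potentially semistable lift $\rho$ of $\rhobar$ of weights $\eta$. The parameter of $\Pi$ is the Frobenius semisimplification of $\WD(\rho)$, twisted by a fixed power of the norm character. Likewise, eigenforms of level $\bK$ and algebraic weight $\lambda$ at $v$ give crystalline lifts of weights $\mu$. This has two consequences.
\begin{itemize}
\item[(a)] If $\tau$ is tame and multiplicity free and the reduction of $\sigma(\tau)$ has a modular constituent, then $R^\tau\neq0$.
\item[(b)] Since $\lambda$ lies in the lowest alcove, $V$ is the reduction of the algebraic representation of highest weight $\lambda$. Hence $R^\mu\neq0$, and we may fix $A$ with $\rhobar\cong\rho_A$.
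\end{itemize}

We need only the following consequence of the Taylor--Wiles--Kisin method.

\begin{prop}\label{prop:patch}
There are a complete Noetherian local flat $\cO$-algebra $R^v$ with residue field $\F$, and an exact $\cO$-linear functor $M_\infty$ from finitely generated $\cO[\GL_n(\F_q)]$-modules to finitely generated modules over $R_\infty=R^\square\widehat{\otimes}_{\cO}R^v$, with the following properties.
\begin{enumerate}
\item A Serre weight $V'$ is modular if and only if $M_\infty(V')\neq0$.
\item $R^\square$ acts on $M_\infty(V)$ through $R^\mu/\varpi$.
\item For a lattice $\Lambda\subseteq\sigma(\tau_w)$, the ring $R^\square$ acts on $M_\infty(\Lambda)$ through $R^{\tau_w}$, and $M_\infty(\Lambda)$ is nonzero of dimension $d+\dim R^v$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply the construction of \cite[\S 2]{CEGGPS}, in the version for arbitrary tame level of \cite[Appendix A]{MLM}, at the fixed level $\bK_1U^v$. We specify the local conditions and check the dimensions.

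Let $\Sigma$ be a finite set of finite places of $F^+$ which contains those above $p$ and outside which $F$, $G$ and $U^v$ are unramified. For $v'\in\Sigma$ prime to $p$, let $R_{v'}$ be the reduced $\cO$-flat lifting ring at $v'$ of the polarized representation $\rbar$, with fixed multiplier. It has relative dimension $n^2$ by \cite{BG}. Now let $v'\neq v$ divide $p$. Only finitely many Bernstein components of $G(F^+_{v'})$ have vectors fixed by $U^v\cap G(F^+_{v'})$. Let $R_{v'}$ be the reduced $\cO$-flat ring of potentially semistable lifts which have one of the corresponding inertial types and the Hodge--Tate weights of the trivial coefficient system. It has relative dimension $n^2+[F^+_{v'}:\Q_p]\binom n2$ by \cite{Kisin}. By local-global compatibility, all the forms to be patched satisfy these conditions. We impose no condition at $v$.

The group $\rbar(G_{F(\zeta_p)})$ is adequate, and $\zeta_p\notin F$ because $K$ is unramified. So there are Taylor--Wiles sets of every level and of a fixed cardinality $h$ (\cite[Proposition 4.4]{Thorne}, \cite[Appendix A]{MLM}). Their $\Sigma$-framed global deformation rings are quotients of $R_\infty$, where $R^v$ is a power series ring in $h-[F^+:\Q]\binom n2$ variables over $\widehat{\bigotimes}_{v'\in\Sigma\setminus\{v\}}R_{v'}$. Patching yields a power series ring $S_\infty$ over $\cO$ in $h+n^2|\Sigma|$ variables, a local map $S_\infty\to R_\infty$, and an $R_\infty[\GL_n(\F_q)]$-module $M$. This module is finite projective over $S_\infty[\GL_n(\F_q)]$, and $M\otimes_{S_\infty}\cO$ is the $\cO$-dual of $\cS(\cO)^{\bK_1}$.

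Put $M_\infty(-)=M\otimes_{\cO[\GL_n(\F_q)]}-$. Then (1) is Nakayama's lemma. The factorizations in (2) and (3) hold at each finite level by local-global compatibility, and pass to the limit. Finally, $M_\infty(\Lambda)$ is finite free over $S_\infty$, it is nonzero because $V$ is modular, and $\dim S_\infty=1+h+n^2|\Sigma|=d+\dim R^v$.
\end{proof}

\subsection{Modular Serre weights}

The second half of the next proof abstracts a familiar argument for deformation rings which are formally smooth over $\cO[\![x,y]\!]/(xy-p)$, as used in \cite{OBW}. It needs no presentation of the deformation ring.

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
If $w\in W(A)$, then Proposition~\ref{prop:elim} and consequence (a) above show that no constituent other than $V$ is modular.

Conversely, suppose that $V$ is the only modular constituent and that $w\notin W(A)$. Let $\Lambda\subseteq\sigma(\tau_w)$ be a lattice and $N=M_\infty(\Lambda)$. By (a) we have $R^{\tau_w}\neq0$, so we can take $x$ and $Q$ as in Proposition~\ref{prop:divisor}. Since $x$ is a nonunit, the principal ideal theorem gives
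\[
\dim N/xN\geq d+\dim R^v-1.
\]
Since $x$ divides a power of $p$, the support of $N/xN$ lies in that of $N/\varpi N$. By exactness and Proposition~\ref{prop:patch}(1), the latter is the support of $M_\infty(V)$. So $N/xN$ is supported on the spectrum of $Q\widehat{\otimes}_{\F}(R^v/\varpi)$. This ring has dimension $\dim Q+\dim R^v-1<d+\dim R^v-1$, a contradiction.
\end{proof}

\subsection{Normalized Hecke operators}

Fix $w\in W(A)$ and a cycle $I$ of $w$. Let $\tau_w=\tau_1\oplus\tau_2$ be the decomposition of Proposition~\ref{prop:BK}(3), where $\tau_2$ may be zero, and put $i=\dim\tau_1$. Let $P^+$ and $P^-$ be the upper and lower parabolic subgroups with Levi factor $\GL_i\times\GL_{n-i}$, and let $\mathbf{P}^\pm\subseteq\bK$ be the preimage of $P^\pm(\F_q)$. Choose a lattice $\theta\subseteq\sigma(\tau_1)\otimes\sigma(\tau_2)$ and put
\[
\Lambda^\pm=\Ind_{\mathbf{P}^\pm}^{\bK}\theta.
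\]
Let $e^\pm:\theta\to\Lambda^\pm$ be the inclusion of the functions supported on $\mathbf{P}^\pm$. By \S\ref{sub:types} we may identify $\sigma(\tau_w)$ with $\Lambda^+[1/p]$, and $\Lambda^-[1/p]$ is isomorphic to it.

Let $P_V$ be the projective cover of $V$ over $\cO[\GL_n(\F_q)]$. Since $V$ has multiplicity one, $\Hom(P_V,\sigma(\tau_w))$ is an $E$-line. We can therefore scale the embedding of $\Lambda^-$ in $\sigma(\tau_w)$ so that $\Hom(P_V,\Lambda^-)=\Hom(P_V,\Lambda^+)$. With $\Lambda=\Lambda^+\cap\Lambda^-$, the weight $V$ is then not a constituent of $\Lambda^\pm/\Lambda$. None of these choices involves $A$ or the global situation.

The element $z=\mathrm{diag}(p1_i,1_{n-i})$ conjugates $\mathbf{P}^+$ to $\mathbf{P}^-$ and does not change the diagonal blocks. Let $\Pi$ be a smooth representation of $\GL_n(K)$ over $\cO$. By Frobenius reciprocity there is a bijection
\[
z_*:\Hom_{\bK}(\Lambda^+,\Pi)\to\Hom_{\bK}(\Lambda^-,\Pi),\qquad(z_*\phi)\circ e^-=z\circ\phi\circ e^+.
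\]
Whenever the restriction maps $r^\pm:\Hom_{\bK}(\Lambda^\pm,\Pi)\to\Hom_{\bK}(\Lambda,\Pi)$ are both bijective, we obtain an automorphism
\[
\tld{U}_{w,I}=(r^+)^{-1}\circ r^-\circ z_*
\]
of $\Hom_{\bK}(\Lambda^+,\Pi)$, functorial in $\Pi$.

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
The kernel and cokernel of $\Lambda/\varpi\to\Lambda^\pm/\varpi$ are subquotients of $\Lambda^\pm/\Lambda$. By Theorem~\ref{thm:weights} they have no modular constituent. So $r^\pm$ is bijective for $\cS(\F)$. It is then bijective for $\cS(\cO)$ by Nakayama's lemma, and for $\pi(\rbar)$ by taking $\fm$-torsion. Thus $\tld{U}_{w,I}$ is an automorphism of the finite free module $H=\Hom_{\bK}(\Lambda^+,\cS(\cO))$. The space $\Hom_{\bK}(\Lambda^+,\pi(\rbar))=(H/\varpi)[\fm]$ is stable under it, and is nonzero because $V$ is modular. It suffices to find the reductions of the eigenvalues on $H$, all of which are units.

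Let $\Pi$ be an irreducible summand of $\cS(\ovl{\Q}_p)$ containing $\sigma(\tau_w)$, and let $\psi:R^{\tau_w}\to\ovl{\Z}_p$ be the associated point. By \S\ref{sub:types}, $\Pi$ is the unnormalized induction of a representation $\Pi_1\otimes\Pi_2$ from $P^+(K)$. Here $\Pi_1$ has parameter $\varsigma_1$, twisted by a fixed power of the norm character. Let $\chi$ be its central character. Identify $\theta\otimes\ovl{\Q}_p$ with the vectors of $\Pi_1\otimes\Pi_2$ fixed by the first congruence subgroup. This gives a generator $\iota$ of the line $\Hom_{\bK}(\sigma(\tau_w),\Pi)$ which commutes with evaluation of functions at $1$.

The eigenvalue $\alpha$ of $\tld{U}_{w,I}$ on this line satisfies $\alpha\,\iota\circ e^-=z\circ\iota\circ e^+$. Evaluating at $1$ gives
\[
\alpha\,(\mathrm{ev}_1\circ e^-)=\chi(p)\,\mathrm{id}_\theta,
\]
where $\mathrm{ev}_1:\Lambda^+[1/p]\to\theta[1/p]$ is evaluation at $1$. So $\mathrm{ev}_1\circ e^-$ is a nonzero scalar, and it does not depend on $\Pi$. Hence $\alpha$ is a fixed multiple of $\det\varsigma_1(\Art(p))$. By Proposition~\ref{prop:BK}(3) and \eqref{eq:x},
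\[
\alpha=\kappa\prod_{(k,j)\in I}\psi\Bigl(\frac{x_{k,j}}{x_{k+1,j}}\Bigr)^{-1},
\]
where $\kappa\in\ovl{\Q}_p^\times$ depends only on the local choices above. By \eqref{eq:reduction} with $R=\F$, the $x_{k,j}$ are units and the product reduces to $f_{w,I}(\tld{A}(0))^{-1}=f_{w,I}(A)^{-1}$. Since $\alpha$ is a unit, so is $\kappa$. Every eigenvalue on $H$ therefore reduces to $\ovl{\kappa}f_{w,I}(A)^{-1}$.
\end{proof}

\subsection{Recovering the Galois representation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider two global situations satisfying the hypotheses, with $\pi(\rbar)\cong\pi(\rbar')$. We may use the same weight $V$ and the same coefficient field for both. By \S\ref{sub:global}(b) we have $\rhobar\cong\rho_A$ and $\rhobar'\cong\rho_{A'}$ for some tuples $A$ and $A'$. The modular Serre weights agree, so $W(A)=W(A')$ by Theorem~\ref{thm:weights}. For $w\in W(A)$ and a cycle $I$ of $w$, the isomorphism $\pi(\rbar)\cong\pi(\rbar')$ intertwines the operators $\tld{U}_{w,I}$. So $f_{w,I}(A)=f_{w,I}(A')$ by Theorem~\ref{thm:hecke}. By Theorem~\ref{thm:sep} the tuples $A$ and $A'$ are equivalent. Hence $\rhobar\cong\rhobar'$ by Proposition~\ref{prop:FL}(1), and $\rbar|_{G_K}\cong\rbar'|_{G_K}$.
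\end{proof}

\end{document}
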